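\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hol}{hol}

\begin{document}
\title[Periodic symplectomorphisms and aspherical Lagrangians]{On periodic symplectomorphisms and aspherical Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act effectively on a Liouville domain $W$, and let $L\subset W$ be a closed exact aspherical spin Lagrangian whose fundamental group has trivial centre. We show that if $G$ preserves the Hamiltonian isotopy class of $L$, then $G$ embeds in $\Out(\pi_1L)$. This is a symplectic form of Borel's theorem on aspherical manifolds. Since $L$ need not be invariant, the presence of one such Lagrangian forces every finite symmetry group of $W$ to inject into the symplectic mapping class group. Such groups also act faithfully on the Fukaya category with group ring coefficients. As an application we prove Varolgunes' conjecture that the rotation of the Lagrangian sphere with a singularity $x^m=y^n$ is an exotic germ of order $m+n$.
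\end{abstract}
\maketitle

\section{Introduction}

Let $(W,\theta)$ be a connected Liouville domain of dimension $2d>0$, and let $G$ be a finite group which acts effectively on $W$ and preserves $\theta$. Any action by exact symplectomorphisms has this form after averaging $\theta$. Throughout the paper, $L\subset\operatorname{int}W$ is a closed connected exact Lagrangian which is spin and \textbf{aspherical}, meaning that its universal cover is contractible. We write $\pi=\pi_1(L)$, and $Z(\pi)$ for its centre. We do not assume that $L$ is invariant under $G$.

By an \textbf{ambient manifold} we mean a connected geometrically bounded symplectic manifold $(M^{2d},\omega)$ containing $(W,d\theta)$, such that $\int_u\omega=\int_{\partial u}\theta$ for every disc $u$ in $M$ with boundary in $W$. The completion $\widehat W$ is an example. We fix such an $M$. The group $G$ is not required to act on it.

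\begin{theorem}\label{thm1}
Suppose that for each $g\in G$ there is a Hamiltonian diffeomorphism $h_g$ of $M$ with $h_g(L)=g(L)$. Then $g\mapsto(h_g^{-1}g|_L)_*$ is a homomorphism
\[
G\to\Out(\pi)
\]
which does not depend on the choice of the $h_g$. Its kernel is isomorphic to a subgroup of $Z(\pi)\otimes\Q/\Z$. In particular, it is injective if $\pi$ has trivial centre.
\end{theorem}

For cotangent lifts of actions on $L$, this is the classical theorem of Borel, with its extension to groups with centre \cite{Borel,CR,GLO}. Translations of $T^*T^d$ show that the bound on the kernel is sharp. Rotations of $T^*S^2$ show that asphericity cannot be dropped.

\begin{corollary}\label{cor1}
Suppose only that $W$ contains some $L$ as above with $Z(\pi)=1$, for instance an orientable surface of genus at least two.
\begin{enumerate}
\item No nontrivial element of $G$ extends to a Hamiltonian diffeomorphism of $M$.
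\item No nontrivial element of $G$ is isotopic to the inclusion through symplectic embeddings $W\to\widehat W$. In particular, $G\to\pi_0\operatorname{Symp}(\widehat W)$ is injective.
\item If $L$ is hyperbolic, the stabilizer in $G$ of its Hamiltonian isotopy class in $\widehat W$ admits an effective action on $L$. If $L$ is a surface of genus $\gamma$, its translates represent at least $|G|/(168(\gamma-1))$ such classes.
\end{enumerate}
\end{corollary}

These statements are detected by the Fukaya category. Let $\cF_k$ be the cohomological Fukaya category of $W$ over a ring $k$, with objects that carry principal $\pi$-bundles (see Subsection \ref{sscat}). Let $\bL$ be the object given by $L$ and its universal cover.

\begin{theorem}\label{thm2}
Let $g\in G$ have prime order $p$. Suppose that $g\bL\cong\bL$ in $\cF_{\F_p}$, as is the case if $g$ extends to a Hamiltonian diffeomorphism of $M$. Then:
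\begin{enumerate}
\item Some element of $Z(\pi)$ is not a $p$-th power in $Z(\pi)$. In particular, $Z(\pi)\neq1$.
\item If $L$ is a torus, then $D\cdot L\equiv0\pmod p$ for every $g$-invariant compact connected oriented submanifold $(D^d,\partial D)\subset(W,\partial W)$.
\end{enumerate}
\end{theorem}

Our main application concerns singular Lagrangians. For coprime $m,n\geq2$, the curve $\{x^m=y^n\}$ is Lagrangian in $(\C^2,\operatorname{Re}(dx\wedge dy))$. Attaching a handle to the unit ball along its link gives a symplectic manifold $W_{m,n}$, which contains a Lagrangian sphere $Z_{m,n}$ with one singular point. The rotation
\[
(x,y)\mapsto\big(e^{2\pi in/(m+n)}x,\ e^{2\pi im/(m+n)}y\big)
\]
extends to a symplectic germ $\phi_{m,n}$ along $Z_{m,n}$. In the notation of \cite{Var}, $Germ(Z,W,W)$ and $LagGerm(Z,W,W)$ are the sets of isotopy classes of germs along $Z$ of smooth, respectively symplectic, embeddings into $W$. The first sentence of the following theorem is the conjecture made in Section 2.1.3 of \cite{Var}.

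\begin{theorem}\label{thm3}
The germ $\phi_{m,n}$ has order exactly $m+n$ in $LagGerm(Z_{m,n},W_{m,n},W_{m,n})$, while its class in $Germ(Z_{m,n},W_{m,n},W_{m,n})$ is trivial. Moreover, let $M^4$ be any geometrically bounded symplectic manifold containing a neighborhood of $Z_{m,n}$, with $\omega|_{\pi_2(M,Z_{m,n})}=0$. If $\phi_{m,n}^j$ extends to a Hamiltonian diffeomorphism of $M$, then $m+n$ divides $j$.
\end{theorem}

\subsection{Motivation}

Hu, Lalonde and Leclercq \cite{HLL} proved that a Hamiltonian diffeomorphism preserving a weakly exact Lagrangian acts trivially on its mod $2$ homology. For aspherical Lagrangians, Porcelli \cite{Por} showed that the restriction is homotopic to the identity. Varolgunes \cite{Var} obtained a statement of this kind for nodal spheres, and one of his proofs replaces the nodal sphere by an invariant smoothing. For worse singularities the symmetry moves the smoothings around. One then has to tell a Lagrangian from its translates, and the results just quoted do not apply.

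It was proposed in \cite{Var} to do this using the cluster structure on the set of smoothings, and the case $(3,2)$ of the conjecture was announced there. On the Legendrian side, K\'alm\'an \cite{Kal} had shown that the corresponding loop of torus knots acts on contact homology with order $m+n$. Casals and Gao \cite{CG} and Hughes \cite{Hug} studied the action of such loops on Lagrangian fillings. These works compute an invariant in an explicit family of examples. Theorems \ref{thm1} and \ref{thm2} say that for periodic maps no such computation is needed, in any dimension. In the proof of Theorem \ref{thm3}, all we use about the smoothings is that one exists.

There are two other points of comparison. Polterovich \cite{Pol} proved that a closed symplectically aspherical manifold has no nontrivial Hamiltonian diffeomorphisms of finite order, and Atallah and Shelukhin \cite{AtS} extended this to many other closed manifolds. Corollary \ref{cor1} is a local counterpart, since it only assumes periodicity on a subdomain. In mirror symmetry one asks how much of a symplectic mapping class is seen by its action on the mirror \cite{Var,HK}. When $L$ is a torus, $\bL$ plays the role of a torus chart of the mirror, and Theorem \ref{thm2} restricts the periodic maps that can fix this chart pointwise.

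\subsection{Technical details}

We use exact Lagrangian Floer theory as in \cite[Sections 8--12]{Sei}: transversality, compactness, gluing along strip-like ends, and orientations from spin structures. Coefficients are twisted by local systems, as for example in \cite{Abo}. Gluing is only needed for moduli spaces which, after incidence conditions are imposed, have dimension one.

The proof counts holomorphic $p$-gons with boundary on $L,gL,\dots,g^{p-1}L$. Our perturbation data depend on a point of a sphere on which $\Z/p$ acts freely, so that equivariance causes no transversality problem. This device comes from equivariant Floer theory and quantum Steenrod operations \cite{Seipants,SZ,SW}. Cyclically symmetric polygons appear in Chen's equivariant open-closed map \cite{Chen}. Here the rotation of the polygon is combined with a symmetry of the target. Our use of the action filtration is in the spirit of \cite{Pol}.

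\subsection{Outline of the paper}

Section \ref{s2} is elementary. It deduces Theorem \ref{thm3} and Corollary \ref{cor1} from Theorems \ref{thm1} and \ref{thm2}. In Section \ref{s3} we define $\cF_k$, and reduce Theorem \ref{thm1} to a statement about one central element of $\pi$. In Section \ref{s4} we prove that statement and Theorem \ref{thm2}. The Appendix deals with isotopies that leave $W$.

\section{The proof of Theorem \ref{thm3}, and the corollary}\label{s2}

\subsection{The model}

Put $\ell=m+n$ and $\Omega=dx\wedge dy$, and let $\C^*$ act on $\C^2$ by $t\cdot(x,y)=(t^nx,t^my)$. We attach the handle in a way that respects this action.

Choose integers $a,b$ with $an+bm=-1$. Then $q=x^ay^b$ and $r=x^my^{-n}$ are coordinates on $(\C^*)^2$, of weights $-1$ and $0$. We have $xy=q^{-\ell}r^c$ for some integer $c$, and hence $\Omega=q^{-\ell-1}r^{c-1}dq\wedge dr$. The function $R=\int_1^r\varrho^{c-1}d\varrho$ identifies a small neighborhood $U$ of $r=1$ with a disc $\{|R|<\delta\}$. On $\{r\in U\}$ put $v=q^{-\ell-1}R$, so that $\Omega=dq\wedge dv$. Define
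\[
\widehat W=\C^2\cup\{(q,v)\in\C^2:\ |q^{\ell+1}v|<\delta\},
\]
where $\{r\in U\}$ is glued to $\{q\neq0\}$. This is Hausdorff, because $(x,y)\to\infty$ when $q\to0$ with $r\in U$. It is the union of $\C^2$ and the curve $D=\{q=0\}$, so it is simply connected. The closure $Z$ of $\{x^m=y^n\}$ is given by $v=0$ in the second chart. It meets $D$ transversely in one point.

The $\C^*$-action extends to $\widehat W$, with weights $(-1,\ell+1)$ on $(q,v)$, and $\Omega$ has weight $\ell$. Thus $t=e^{s/\ell}$, $s\in\R$, is a Liouville flow for $\omega=\operatorname{Re}\Omega$. Its Liouville form $\theta$ vanishes on $Z$. The action $\phi$ of $e^{2\pi i/\ell}$ preserves $\theta$ and has order $\ell$.

Let $\chi(r)\in[0,1]$ be a cutoff function supported in $U$ and equal to $1$ near $r=1$. Put
\[
F=(1-\chi)\,|x^m-y^n|^{1/mn}+\chi\,|v|^{1/(\ell+1)}.
\]
This function is continuous, vanishes exactly on $Z$, is smooth elsewhere, and is multiplied by $|t|$ under the action of $t$. It is also proper. Indeed, on $\{\chi\leq1/2\}$ the first term is proper by homogeneity. On $\{\chi\geq1/2\}$ a bound on $F$ bounds $|v|$. The part with $|q|\leq1$ is then compact in the second chart, and the part with $|q|\geq1$ is bounded in $\C^2$. Hence the sets $W_\varepsilon=\{F\leq\varepsilon\}$ are $\phi$-invariant Liouville domains with completion $\widehat W$, and they form a neighborhood basis of $Z$.

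The coordinates $(q,v)$ give a Weinstein neighborhood of the disc $Z\setminus B^4$, on which $\phi$ is the cotangent lift of a rotation. So a neighborhood of $B^4\cup Z$ is the model $W_{m,n}$, with $Z=Z_{m,n}$, and $\phi$ represents $\phi_{m,n}$.

\begin{remark}
The choice of extension over the handle does not matter. Two extensions preserving $Z$ differ by a germ which is the identity near the singular point. By Smale's theorem on diffeomorphisms of the disc, cotangent lifts isotope this germ to one that fixes $Z$ pointwise. Conjugation by fibrewise dilations in the handle then isotopes it to the identity.
\end{remark}

\begin{lemma}\label{lemsmooth}
Each $W_\varepsilon$ contains a closed exact oriented Lagrangian $L$ of genus $(m-1)(n-1)/2$ with $D\cdot L=\pm1$.
\end{lemma}

\begin{proof}
The form $\theta$ induces a fillable, hence standard, contact structure on the unit sphere $S^3$, with symplectization $\C^2\setminus0$. The knot $\Lambda=Z\cap S^3$ is Legendrian. It is the positive $(m,n)$ torus knot, since $\omega^2$ gives the complex orientation.

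A nearby orbit of the circle action, $v=\mathrm{const}\cdot q^{-\ell-1}$, has linking number $mn$ with $\Lambda$. The contact framing corresponds to the covector $d\log|q|$, that is, to $v=\mathrm{const}\cdot q^{-1}$. Therefore $tb(\Lambda)=mn\pm\ell$, and the Bennequin inequality forces the maximal value $tb(\Lambda)=mn-m-n$.

By \cite{EH}, the Legendrian positive torus knot with maximal $tb$ is unique up to Legendrian isotopy, so $\Lambda$ is isotopic to the Legendrian closure of a positive braid. Resolving its crossings by the saddle cobordisms of \cite{EHK} gives an oriented exact filling, of genus $(m-1)(n-1)/2$. This filling lies in $\C^2\setminus0$ and agrees with $Z$ outside a ball. Adding the point $Z\cap D$ gives a closed exact Lagrangian which meets $D$ once transversely. The negative Liouville flow moves it into $W_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
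The circle action is a smooth isotopy from the identity to $\phi$, and $\phi^\ell=\mathrm{id}$.

Suppose that a Hamiltonian diffeomorphism $h$ of $M$ agrees with $\phi^j$ near $Z$, and that $\ell\nmid j$. We may assume $M$ connected. For small $\varepsilon$ we have $h=\phi^j$ on $W_\varepsilon$. Since $W_\varepsilon$ is simply connected and $\omega|_{\pi_2(M)}=0$, $M$ is an ambient manifold for $W_\varepsilon$. Some power of $h$ restricts to a power of $\phi$ of prime order, so Theorem \ref{thm2} applies to the Lagrangian $L$ of Lemma \ref{lemsmooth}. If $L$ has genus at least two, this contradicts part (1). If $L$ is a torus, it contradicts part (2), applied to the invariant disc $D\cap W_\varepsilon$.

Finally, an isotopy of symplectic embeddings $W_\varepsilon\to\widehat W$ is Hamiltonian, since $H^1(W_\varepsilon;\R)=0$, and so it extends to $\widehat W$. The case $M=\widehat W$ now gives the order in $LagGerm$.
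\end{proof}

\subsection{The corollary}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $g$ extends to a Hamiltonian diffeomorphism, so do its powers. Theorem \ref{thm1} for the group $\langle g\rangle$ gives (1).

For (2), let $\psi_t$ be a path of symplectic embeddings from the inclusion to $g$, and put $a_t=[\psi_t^*\theta-\theta]\in H^1(W;\R)$. Then $a_0=a_1=0$. Represent each class $a$, linearly in $a$, by a closed one-form on $\widehat W$ which on the cylindrical end is pulled back from $\partial W$. Its symplectic dual is a complete vector field, whose time one map $\chi_a$ satisfies $[\chi_a^*\theta-\theta]=a$. The path $\chi_{-a_t}\psi_t$ has the same endpoints as $\psi_t$ and consists of exact embeddings. It therefore extends to a Hamiltonian isotopy of $\widehat W$, and (1) applies.

In (3), the stabilizer embeds in $\Out(\pi)$ by Theorem \ref{thm1}. It is realized by isometries of a hyperbolic metric, by Mostow rigidity if $d\geq3$ and by Nielsen realization \cite{Ker} if $d=2$. The numerical bound is Hurwitz's, allowing for reversal of orientation.
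\end{proof}

\section{Floer theory with coefficients in the fundamental group}\label{s3}

\subsection{The category}\label{sscat}

Let $k$ be $\Z$ or $\F_p$. An object $\bK$ of $\cF_k$ is a closed exact Lagrangian $K\subset\operatorname{int}W$ with an orientation, a spin structure and a principal $\pi$-bundle $P$. Given a regular Floer datum, $CF(\bK_0,\bK_1)$ is the free $k$-module on pairs
\[
(\xi,\eta),\qquad \xi\text{ a Hamiltonian chord from }K_0\text{ to }K_1,\quad\eta\in\Iso(P_{0,\xi(0)},P_{1,\xi(1)}),
\]
where $\Iso$ denotes isomorphisms of $\pi$-torsors. The differential and the product count the usual curves, and compose the $\eta$'s with parallel transport along the boundary. The morphism spaces of $\cF_k$ are the cohomology groups $HF(\bK_0,\bK_1)$. They are $\Z/2$-graded, and isomorphisms are understood to be even. For $k=\F_2$ we ignore orientations, spin structures and gradings.

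The category is linear over $k[Z(\pi)]$, and $G$ acts on it $k[Z(\pi)]$-linearly by pushing forward all the data. Forgetting $\eta$ gives a chain map $a\mapsto\bar a$ to the ordinary Floer complex $CF(K_0,K_1)$.

For two objects with the same underlying spin Lagrangian $L$, the PSS map is an isomorphism
\[
HF((L,P_0),(L,P_1))\cong H^*(L;k[\Iso(P_0,P_1)]),
\]
compatible with products. We write $s(a)$ for the component of a class $a$ in $H^0$. Trivializing the bundles at a generic point $x\in L$, we view $s(a)$ as an element of $k[\pi]$. The map $s$ is multiplicative, and an endomorphism with $s(a)=0$ is nilpotent. The definition of the PSS map and the gluing theorem give the following description, which also holds without bundles.

\begin{itemize}
\item[$(*)$] Let $a_1,\dots,a_j$ be composable homogeneous cocycles which start and end on $L$. Up to an overall sign, $s(a_j\cdots a_1)$ counts solutions on a fixed disc with inputs $a_1,\dots,a_j$ and no output, which send a fixed boundary point between $a_j$ and $a_1$ to $x$. Each solution is weighted by its total holonomy, an element of $\pi$.
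\end{itemize}

\begin{lemma}\label{leminv}
Let $\bK$ be an object, and $h$ a Hamiltonian diffeomorphism of $M$ such that $h(K)$ is an exact Lagrangian in $\operatorname{int}W$. Then $h\bK\cong\bK$ in $\cF_k$.
\end{lemma}

The proof is in the Appendix. The lemma justifies the remark about Hamiltonian extensions in Theorem \ref{thm2}.

\subsection{Automorphisms}\label{ssaut}

The group $\pi$ is torsion-free, because $L$ is aspherical. Let $A\subset\pi$ be the normal subgroup of elements with finite conjugacy class. A torsion-free group whose conjugacy classes are all finite is abelian \cite{Neu}. In particular, $A$ is abelian.

\begin{lemma}\label{lemunit}
Let $\alpha\in\Aut(\pi)$, and let $a\in k[\pi]$ be a unit such that $a\gamma=\alpha(\gamma)a$ for all $\gamma\in\pi$. Then $a=cz$ with $c\in k^\times$ and $z\in\pi$, and $\alpha$ is conjugation by $z$.
\end{lemma}

\begin{proof}
The group $\pi$ permutes the finite support of $a$ by $z\mapsto\alpha(\gamma)z\gamma^{-1}$, so a subgroup of finite index fixes the support pointwise. If $z$ and $z'$ are in the support, then $z^{-1}z'$ commutes with this subgroup, and hence lies in $A$. Thus $z^{-1}a\in k[A]$. It is a unit of $k[A]$, as one sees by projecting its inverse to $k[A]$. Since $A$ is torsion-free abelian, it can be ordered, and all units of $k[A]$ are monomials.
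\end{proof}

Apply this with $\alpha=\mathrm{id}$ to $s(a)$, where $a\in\Aut(\bL)$. We find that
\begin{equation}\label{eqz}
a=c\,z(a)\cdot1+(\text{a nilpotent element}),\qquad c\in k^\times,\quad z(a)\in Z(\pi).
\end{equation}
This determines $z(a)$, since $k[Z(\pi)]$ is a domain. So $z:\Aut(\bL)\to Z(\pi)$ is a surjective homomorphism, which depends only on the $k[Z(\pi)]$-algebra $HF(\bL,\bL)$.

\subsection{The action}

The following is the main step, and is proved in Section \ref{s4}. It contains Theorem \ref{thm2}(1).

\begin{theorem}\label{thm4}
Let $g\in G$ have prime order $p$, and let $e:\bL\to g\bL$ be an isomorphism in $\cF_{\F_p}$. Then
\[
z_e:=z\big(g^{p-1}(e)\cdots g(e)\,e\big)
\]
is not a $p$-th power in $Z(\pi)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1:} The homomorphism is well defined.

Changing the structure group by $\alpha\in\Aut(\pi)$ gives an automorphism $\bK\mapsto\bK^\alpha$ of the category, which commutes with $G$. The bundle of $\bL^\alpha$ has monodromy $\alpha$. If $\bL\cong\bL^\alpha$, then applying $s$ and Lemma \ref{lemunit} shows that $\alpha$ is inner.

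Put $f_g=h_g^{-1}g|_L$ and $\alpha_g=(f_g)_*^{-1}$. By Lemma \ref{leminv}, $g\bL\cong\bL^{\alpha_g}$ over $\F_2$. So the outer class of $\alpha_g$ depends only on $g$. Moreover $gg'\bL\cong\bL^{\alpha_{g'}\alpha_g}$, which shows that $g\mapsto\alpha_g^{-1}$ is a homomorphism to $\Out(\pi)$. Let $G_0$ be its kernel.

\textbf{Step 2:} If $g\in G_0$, then $g\bL\cong\bL$ over $\Z$.

By asphericity $f_g$ is homotopic to the identity. It therefore preserves the orientation and the isomorphism class of the $\pi$-bundle. Its mapping torus is homotopy equivalent to $L\times S^1$, and so is spin by Wu's formula. Hence $f_g$ preserves some spin structure. As it acts trivially on $H^1(L;\F_2)$, it preserves all of them. Now apply Lemma \ref{leminv}.

\textbf{Step 3:} $G_0$ embeds in $Z(\pi)\otimes\Q/\Z$.

Consider the pairs $(g,e)$, where $g\in G_0$ and $e:\bL\to g\bL$ is an isomorphism over $\Z$. They form a group under $(g,e)(g',e')=(gg',g(e')e)$, which surjects onto $G_0$ by Step 2. Conjugation by $(g,e)$ sends $(1,a)$ to $(1,e^{-1}g(a)e)$, and so preserves $z(a)$ by \eqref{eqz}. Dividing by the kernel of $z$, we get a central extension
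\[
1\to Z(\pi)\to\Gamma\to G_0\to1.
\]
Suppose that the class of $(g,e)$ has prime order $p$ in $\Gamma$. Since $Z(\pi)$ is torsion-free, $g$ has order $p$, and $z_e=1$. After reduction mod $p$ this contradicts Theorem \ref{thm4}. Thus $\Gamma$ is torsion-free. Its centre has finite index, so it is abelian by \cite{Neu}. It follows that $\Gamma$ embeds in $\Gamma\otimes\Q=Z(\pi)\otimes\Q$, which proves the claim.
\end{proof}

\section{Symmetric polygons}\label{s4}

From now on $k=\F_p$ and $G=\langle g\rangle$ has order $p$. For $i\in\Z/p$ put $L_i=g^iL$ and $\bL_i=g^i\bL$. We write $P\to L$ for the universal cover, and we set
\[
N=d(p-1).
\]

\subsection{Motivation}

Suppose for a moment that $g$ preserves $L$. The map $y\mapsto(g^{-i}y)_i$ from $L$ to $L^p$ is equivariant, and it misses the point $(x,\dots,x)$ if $gx\neq x$. But if it can be deformed into the diagonal, equivariantly in the sense of the Borel construction, then its equivariant intersection with that point is an Euler class, which is nonzero mod $p$. Asphericity provides such a deformation when $g$ acts trivially on $\pi$ and $Z(\pi)=1$. This is a way to prove Borel's theorem.

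When $L$ is not invariant, we replace it by a space of holomorphic $p$-gons, on which $G$ does act. We define the corresponding intersection number $T$, show by an energy argument that it vanishes, and then compute it in terms of $z_e$.

\subsection{The moduli spaces}\label{ssmod}

Let $S$ be the closed disc with $p$ equally spaced boundary punctures, all of them inputs. Let $\rho$ be the rotation by $2\pi/p$, and choose strip-like ends which it permutes. Label the sides $\partial_iS=\rho^i(\partial_0S)$ by $L_i$, so that the $i$-th puncture takes an input from $CF(L_i,L_{i+1})$. Choose marked points $\zeta_i=\rho^i(\zeta_0)\in\partial_iS$.

Let $E$ be the unit sphere in a complex vector space, with $\dim E>dp+1$. Let $g$ act on it by $e^{2\pi i/p}$. We use the standard cells $g^i\Delta_j$ of $E$, for which
\[
\partial\Delta_{2j+1}=(g-1)\Delta_{2j},\qquad\partial\Delta_{2j}=(1+g+\dots+g^{p-1})\Delta_{2j-1}.
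\]

Choose a regular Floer datum for $(L_0,L_1)$, and transport it by $g^i$ to $(L_i,L_{i+1})$. Choose perturbation data on $S$ which agree with these over the ends and depend on $b\in E$. We require that the datum at $gb$ is the push-forward by $(\rho,g)$ of the datum at $b$. Near $\partial W$, Hamiltonian terms vanish and almost complex structures are of contact type. A \textbf{polygon} is a pair $(b,u)$, where $u:S\to W$ solves the Floer equation for the datum at $b$, with the given boundary conditions. The group $G$ acts on polygons by
\[
(b,u)\mapsto(gb,\ g\circ u\circ\rho^{-1}).
\]

Since $G$ acts freely on $E$, the data can be perturbed arbitrarily near any given $b$. So for generic equivariant data the moduli spaces over all open cells are regular, and transverse to the incidence conditions used below. The spin structures on the $L_i$ are transported by $g$, so the action preserves orientations up to the Koszul sign for permuting the inputs. For odd $p$ and inputs of equal parity this sign is $+1$, and the cyclic shift also preserves the orientation of $L^p$.

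\medskip
\emph{Evaluation.} Let
\[
X=\{(y_i,\eta_i)_{i\in\Z/p}:\ y_i\in L,\ \eta_i\in\Iso(P_{y_i},P_{y_{i+1}})\}.
\]
This is a covering space of $L^p$, on which $G$ acts by shifting indices. Fix a cocycle $e\in CF(\bL_0,\bL_1)$ which represents an isomorphism. A \textbf{polygon with inputs $e$} is a polygon together with, for each $i$, a generator occurring in $g^i(e)$ whose chord is the $i$-th limit of $u$. Its weight is the product of the coefficients of these generators. It determines a point $\ev(u)\in X$, where $y_i=g^{-i}u(\zeta_i)$ and $\eta_i$ is the transport from $\zeta_i$ to $\zeta_{i+1}$ through the $i$-th input. The map $\ev$ is equivariant.

\medskip
\emph{Counting.} All counts are of isolated solutions, with signs and weights, and take values in $\F_p$. They are finite by Gromov compactness, as exactness excludes bubbling. We compare them by means of one-dimensional moduli spaces, using two facts about the ends of these spaces.
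\begin{itemize}
\item[(E1)] The ends at which a strip without marked points breaks off cancel. Indeed, the inputs are cocycles, and the breaking changes $\eta$ by the same parallel transport as the differential does.
\item[(E2)] If the conditions imposed are $G$-invariant and $b$ ranges over $\Delta_N$, the ends with $b\in\partial\Delta_N$ cancel. Indeed, the $p$ faces contribute equally.
\end{itemize}

Fix a generic point $x\in L$, and define
\[
T=\#\{\text{polygons with inputs }e:\ b\in\Delta_N,\ u(\zeta_i)=g^ix\text{ for all }i\}\in\F_p.
\]

\emph{Energy.} Choose a primitive of $\theta|_L$ and transport it to each $L_i$ by $g^i$. The resulting action $\cA$ of chords is $g$-invariant. We fix its sign so that the differential decreases it. The energy of a solution on a disc with inputs $\xi_i$ and no output is then $\sum\cA(\xi_i)$ plus a curvature term \cite[(8g)]{Sei}.

Fix a $g$-invariant compatible almost complex structure $J_0$, of contact type near $\partial W$. Call data \textbf{$\varepsilon$-small} if they are within $\varepsilon$ of $(0,J_0)$, in a fixed metric for the $C^\infty$ topology, and the curvature term is bounded by $\varepsilon$. Regular equivariant $\varepsilon$-small data exist for every $\varepsilon>0$. For such data,
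\begin{equation}\label{eqenergy}
0\leq\operatorname{energy}(u)\leq\sum_i\cA(\xi_i)+\varepsilon.
\end{equation}

\subsection{The vanishing}

\begin{proposition}\label{propvan}
Suppose that $gL\neq L$. If $\varepsilon$ is small enough, then $T=0$ for all regular $\varepsilon$-small data and all $e$.
\end{proposition}

\begin{proof}
The number $T$ depends only on $\bar e\in CF:=CF(L_0,L_1)$, so the bundles play no role in this proof.

\textbf{Step 1:} We define a function $\tau$ on homogeneous classes in $HF(L_0,L_1)$.

Count the polygons over a given cell of $E$ with inputs $a_0,g(a_1),\dots,g^{p-1}(a_{p-1})$, and with no incidence condition. By equivariance and the usual analysis of ends, this is a chain map
\[
C_*(E)\otimes_GCF^{\otimes p}\to\F_p,
\]
where $G$ permutes the factors cyclically. For a homogeneous cocycle $a$, the element $\Delta_N\otimes a^{\otimes p}$ is a cycle, and its class depends only on $[a]$. This is the lemma on which the construction of Steenrod powers rests \cite[\S\S1--2]{May}. It is enough to check it in the three-dimensional complex spanned by two cycles and a homology between them, so no $\Z$-grading on $CF$ is needed, and only cells of dimension at most $N+1$ are involved. Let $\tau([a])$ be the value of our chain map on this cycle.

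\textbf{Step 2:} $T=\pm\tau([\kappa\bar e])$, where $\kappa:CF\to CF$ is the chain map counting Floer strips which send a fixed point of the $L_0$ side to $x$.

Move all the $\zeta_i$ along $\partial_iS$ towards the $i$-th puncture, keeping the symmetry and the conditions $u(\zeta_i)=g^ix$. This gives a one-dimensional moduli space over $\Delta_N$. By (E1) and (E2), only the two extreme values of the parameter contribute. The initial value gives $T$. In the limit, a strip with one marked point breaks off at each of the $p$ punctures. All the pieces are regular and their dimensions add up to zero, so each is rigid. By gluing along the strip-like ends, these configurations contribute $\pm\tau([\kappa\bar e])$.

\textbf{Step 3:} If $T\neq0$, there is an isomorphism $L_1\to L_0$ represented by chords of action at most $\varepsilon$.

Let $CF^{<-\varepsilon}$ be the subcomplex spanned by the chords of action less than $-\varepsilon$. By \eqref{eqenergy}, no polygon has all its inputs of action less than $-\varepsilon$. By Steps 1 and 2, $\kappa\bar e$ is therefore not cohomologous to an element of $CF^{<-\varepsilon}$. Hence there is a homogeneous linear function $v$ on $CF$ which vanishes on $CF^{<-\varepsilon}$ and on coboundaries, and has $v(\kappa\bar e)\neq0$.

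With the time-reversed Floer datum, $CF(L_1,L_0)$ is the dual of $CF$, and reversing a chord negates its action. Thus $v$ is a cocycle in $CF(L_1,L_0)$, made of chords of action at most $\varepsilon$. The number $v(\kappa\bar e)$ counts strips through $x$ with inputs $\bar e$ and $v$. By $(*)$ it equals $\pm s(v\bar e)$. So $v\bar e$ is invertible, and since $\bar e$ is an isomorphism, so is $v$.

\textbf{Step 4:} We get a contradiction as $\varepsilon\to0$.

The product $v\cdot g(v)\cdots g^{p-1}(v)\in HF(L,L)$ is invertible, so its image under $s$ is nonzero. Compute this image by $(*)$, on a fixed disc with $p$ inputs. Use $\varepsilon$-small data, and a generic point within $\varepsilon$ of a fixed $x_0\in L\setminus gL$. We obtain a solution through that point, with boundary on all the $L_i$. By \eqref{eqenergy} its energy is at most $(p+1)\varepsilon$.

If this happens for a sequence $\varepsilon\to0$, a subsequence of these solutions converges, uniformly on compact subsets of the punctured disc, to a map of energy zero. The limit is the constant map with value $x_0$. One of its sides lies on $L_1$, so $x_0\in gL$, which is a contradiction.
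\end{proof}

\subsection{The computation}

We first describe the topology of $X$. Let
\[
Y=\{(y,\eta):\ y\in L,\ \eta\in\Aut(P_y)\}.
\]
The components of $Y$ correspond to the conjugacy classes of $\pi\cong\Aut(P_x)$. The component $Y_w$ through $(x,w)$ is the covering of $L$ given by the centralizer of $w$. The total holonomy
\[
\hol:X\to Y,\qquad(y_i,\eta_i)_i\mapsto(y_0,\ \eta_{p-1}\cdots\eta_0),
\]
is a fibre bundle with fibre $P^{p-1}$. This fibre is contractible, because $L$ is aspherical. So the components of $X$ are the sets $X_z=\hol^{-1}(Y_z)$, and $\hol$ is a homotopy equivalence. Each $X_z$ is $G$-invariant.

The fixed set $X^G$ consists of the constant tuples, and we identify it with $Y$. On it, $\hol$ is the $p$-th power map $Y_w\to Y_{w^p}$.

\begin{lemma}\label{lemretract}
If $w\in A$, then $\hol:Y_w\to Y_{w^p}$ is a diffeomorphism. Moreover, the projection $E\times X_{w^p}\to X_{w^p}$ is equivariantly homotopic to a map with values in $Y_w$.
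\end{lemma}

\begin{proof}
If $\gamma$ commutes with $w^p$, then $\gamma w\gamma^{-1}$ and $w$ have the same $p$-th power in the torsion-free abelian group $A$, so they are equal. Hence $w$ and $w^p$ have the same centralizer, which is the first claim. It follows that the inclusion $Y_w\subset X_{w^p}$ is a homotopy equivalence. The action on $E\times X_{w^p}$ is free, so we can push the projection into $Y_w$ one orbit of cells at a time.
\end{proof}

\begin{proposition}\label{propcomp}
If $z_e$ is a $p$-th power in $Z(\pi)$, then $T\neq0$ for all regular data.
\end{proposition}

\begin{proof}
For $z\in\pi$, let $n_z$ be the number of polygons with inputs $e$, over one generic point $b$, such that $\hol(\ev(u))=(x,z)$. By $(*)$ and \eqref{eqz},
\begin{equation}\label{eqnz}
n_z\neq0\quad\text{if and only if}\quad z=z_e.
\end{equation}
The points of $X$ above $(x,\dots,x)$ are the tuples $\mathbf w\in\pi^p$. For a cellular $N$-chain $\Delta$ of $E$, let $T(\Delta,\mathbf w)$ be the number of polygons with inputs $e$ over $\Delta$ such that $\ev(u)=\mathbf w$. Then
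\[
T=\sum_{\mathbf w\in\pi^p}T(\Delta_N,\mathbf w),
\]
and only finitely many terms are nonzero. We write $T(w)$ for the term given by the constant tuple $(w,\dots,w)$, which is the point $(x,w)$ of $X^G$.

\textbf{Step 1:} The non-constant tuples contribute zero.

They form free orbits of $G$. By equivariance, the orbit of $\mathbf w$ contributes $T(\sum_ig^i\Delta_N,\mathbf w)$. The chain $\sum_ig^i\Delta_N$ is a cycle mod $p$, and hence a boundary, since $0<N<\dim E$. By (E1), $T(\,\cdot\,,\mathbf w)$ vanishes on boundaries.

\textbf{Step 2:} $T(w)=0$ unless $w\in A$.

Let $\Psi:E\times X_z\to X_z$ be an equivariant map, and let $\mathbf y\in X_z$ be a fixed point. Put
\[
I(\Psi,\mathbf y)=\#\{\text{polygons with inputs }e:\ b\in\Delta_N,\ \ev(u)\in X_z,\ \Psi(b,\ev(u))=\mathbf y\}.
\]
Transversality can be achieved by an equivariant perturbation of $\Psi$, also in families, because $G$ acts freely on its domain. By (E1) and (E2), $I(\Psi,\mathbf y)$ is unchanged by equivariant homotopies of $\Psi$, and by moving $\mathbf y$ in $X^G$.

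Now $T(w)=I(\mathrm{pr},(x,w))$, where $\mathrm{pr}$ is the projection. So $T(w)$ depends only on the component $Y_w$, that is, on the conjugacy class of $w$. As only finitely many $T(w)$ are nonzero, the claim follows.

\textbf{Step 3:} If $w\in A$, then $T(w)$ is a nonzero multiple of $n_{w^p}$.

Let $\Psi_1:E\times X_{w^p}\to Y_w$ be the map given by Lemma \ref{lemretract}, chosen smooth and generic. The normal space to $Y_w$ at $(x,w)$ is a representation $V$ of dimension $N$, namely the sum of $d$ copies of the reduced regular representation of $G$. Let $\nu:E\to V$ be a generic equivariant map. It has no zeros on $\partial\Delta_N$. The signed number $\mu\in\F_p$ of its zeros on $\Delta_N$ is the value on that cell of the mod $p$ Euler class of $E\times_GV\to E/G$. For odd $p$, $V$ is a sum of nontrivial complex characters, and $\mu$ is, up to sign, the product of their weights. For $p=2$, $V$ is a sum of sign representations, and $\mu=1$. In both cases $\mu\neq0$.

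Choose an equivariant chart $U\times V$ around $(x,w)$, where $U\subset Y_w$ is a ball. Let $\chi$ be a bump function on $U$ which equals $1$ near $(x,w)$. Define
\[
\Psi_2=\big(\Psi_1,\ \chi(\Psi_1)\,\nu(b)\big)\in U\times V
\]
where $\Psi_1\in U$, and $\Psi_2=\Psi_1$ elsewhere. This map is equivariantly homotopic to $\Psi_1$, and hence to $\mathrm{pr}$. So $T(w)=I(\Psi_2,(x,w))$.

The equation $\Psi_2(b,\ev(u))=(x,w)$ splits into the two equations
\[
\nu(b)=0,\qquad\Psi_1(b,\ev(u))=(x,w).
\]
Fix a zero $b$ of $\nu$. By Lemma \ref{lemretract}, the second equation is equivalent to $\hol(\Psi_1(b,\ev(u)))=(x,w^p)$. The map $\hol\circ\Psi_1(b,\cdot)$ is homotopic to $\hol$. By (E1), the number of solutions is therefore $n_{w^p}$, up to a sign which does not depend on $b$. Summing over the zeros of $\nu$ gives $T(w)=\pm\mu\,n_{w^p}$.

\textbf{Step 4:} By the previous steps and \eqref{eqnz}, the nonzero contributions to $T$ come exactly from the $w\in A$ with $w^p=z_e$. There is such a $w$ by assumption, since $Z(\pi)\subset A$. There is only one, since $A$ is torsion-free abelian. Hence $T\neq0$.
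\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We first arrange that $gL\neq L$. Suppose that $gL=L$. If $g$ fixed $L$ pointwise, its derivative along $L$ would be unipotent and of finite order, hence the identity. As $W$ is connected, this would force $g=\mathrm{id}$. So there is $x_0\in L$ with $gx_0\neq x_0$. Let $h$ be a Hamiltonian diffeomorphism, supported near $g^{-1}x_0$ and away from $x_0$, such that $g^{-1}x_0\notin h(L)$. Then $x_0\in h(L)\setminus gh(L)$.

Choose an isomorphism $\iota:\bL\to h\bL$, and replace $\bL$ and $e$ by $h\bL$ and $g(\iota)e\iota^{-1}$. This conjugates $g^{p-1}(e)\cdots e$ by $\iota$, so it does not change $z_e$.

Now take regular $\varepsilon$-small data with $\varepsilon$ small, and a cocycle representing $e$ for these data. Proposition \ref{propvan} gives $T=0$. By Proposition \ref{propcomp}, $z_e$ is not a $p$-th power in $Z(\pi)$.
\end{proof}

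\subsection{The torus case}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) follows from Theorem \ref{thm4}. For (2), choose an isomorphism $e$ and put $z=z_e$. Since $\pi=Z(\pi)$, the element $z$ has no $p$-th root in $\pi$. This means that $G$ acts freely on $X_z$. As $\dim X_z=dp<\dim E$, there is an equivariant map $\beta:X_z\to E$, and it is null-homotopic as an ordinary map.

Count the polygons with inputs $e$, over all of $E$, which satisfy
\[
\ev(u)\in X_z,\qquad\beta(\ev(u))=b,\qquad u(0)\in D,
\]
where $0$ is the centre of $S$. For generic equivariant data and generic equivariant $\beta$, these conditions are transverse. Polygons stay away from $\partial W$, so $\partial D$ plays no role. The group $G$ acts freely on the solutions and preserves their weights. For odd $p$ it preserves the orientation of the connected manifold $D$, and hence also the signs. So the count is $0$ in $\F_p$.

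Now give up equivariance. Deform $\beta$ to a constant map, make $D$ transverse to $L$, and move the marked point from $0$ to $\zeta_0$. By (E1) the count does not change. We are left with the polygons over one point of $E$ which have holonomy $z$ and satisfy $u(\zeta_0)\in D\cap L$. Their number is $\pm n_z\,(D\cdot L)$. Since $n_z\neq0$ by \eqref{eqnz}, we conclude that $D\cdot L=0$ in $\F_p$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{leminv}]
This is the usual proof of Hamiltonian invariance. We have to check that it works in $M$, and that the curves which define $\cF_k$ do not leave $W$. We use almost complex structures on $M$ which are of contact type near $\partial W$, and agree with a fixed geometrically bounded one outside a compact set.

Let $u$ be a solution on a disc with boundary punctures. Assume that its boundary conditions, and the supports of its Hamiltonian terms, lie in $\operatorname{int}W$. Extend $\theta$ to a collar, and let $W'$ be a slightly larger Liouville domain whose boundary is transverse to $u$. Then $\Sigma=u^{-1}(M\setminus\operatorname{int}W')$ is a compact surface in the interior of the domain. Each of its boundary circles bounds a disc in the domain, and as a chain $\Sigma$ is a signed sum of these discs. The definition of an ambient manifold gives
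\[
\int_\Sigma u^*\omega=\int_{\partial\Sigma}u^*\theta.
\]
The right-hand side is at most zero by the contact type condition, as in the integrated maximum principle \cite[Lemma 7.2]{AbS}. So $u$ is locally constant on $\Sigma$, and by transversality $\Sigma$ is empty. Hence the differentials, products and units computed in $M$ are those of $\cF_k$.

Let $h_t$ be a Hamiltonian isotopy from the identity to $h$, cut off away from a compact neighborhood of $\bigcup_th_t(K)$. Consider discs in $M$ with one output and with the moving boundary condition $h_t(K)$. Transport the bundle and the spin structure by $h_t$. Since $K$ is exact in $W$, we have $\omega|_{\pi_2(M,h_t(K))}=0$ for all $t$, so there is no bubbling. Two homotopy classes of such discs with the same output differ by a disc with boundary on $K$, so the energy is uniformly bounded. Counting rigid solutions therefore defines a cocycle in $CF(\bK,h\bK)$. The reversed isotopy defines one in $CF(h\bK,\bK)$.

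By gluing, each of the two products of these cocycles counts discs with one output whose boundary condition follows the isotopy and then returns. Contract this path to a constant one. The same bounds hold during the contraction, and at its end we get the unit. So the two cocycles represent inverse isomorphisms.
\end{proof}

\end{document}
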